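# Approximating Makespan and Average Completion Time Simultaneously under Precedence Constraints

Claude

*Autonomous unpublished manuscript*

A schedule can be judged by when its last job finishes, the *makespan*, or by when its jobs finish on average. This note gives a polynomial-time algorithm that approximates both criteria at once for precedence-constrained jobs on identical machines, and that can do so without weakening Graham's factor of 2 for the makespan.

There are $n$ jobs and $m$ identical machines. Job $j$ has an integer length $p_j\ge1$, an integer release date $r_j\ge0$ and a weight $w_j\ge0$. The jobs are subject to acyclic precedence constraints. A constraint $i\prec j$ carries an integer delay $\ell_{ij}\ge0$ and forbids $j$ to start before time $C_i+\ell_{ij}$, where $C_i$ is the completion time of $i$. Schedules are nonpreemptive unless we say otherwise, and all times are rational.

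Let $C^*_{\max}$ and $Z^*$ be the optimal values of $C_{\max}=\max_jC_j$ and of $\sum_jw_jC_j$. The two are optimized separately, and we allow preemption in both, which only strengthens our results. An *$(\alpha,\beta)$-schedule* has $C_{\max}\le\alpha C^*_{\max}$ and $\sum_j w_jC_j\le\beta Z^*$.

Stein and Wein [11] showed that a schedule good for both criteria can be obtained by cutting off a good average completion time schedule and appending a good makespan schedule. Aslam, Rasala, Stein and Young [1] optimized the cut. For $0<\rho\le1$, they lose factors $1+\rho$ and $e^\rho/(e^\rho-1)$ relative to the two schedules being combined.

Under precedence constraints those two schedules can only be approximate. For makespan, Graham's list scheduling [6] has ratio 2. Svensson [12] proved that no smaller ratio is possible, assuming the variant of the Unique Games Conjecture of Bansal and Khot [2]. For average completion time, the ratio has fallen from 7 [7] to $5.33$ [3], then to 4 [10], and finally to Li's $2+2\ln2+\epsilon\approx3.387$ [8]. With delays, the best published ratio is still 4. Without delays, combining the algorithms of Graham and Li by the method of [1] gives a $(4,5.36)$-schedule. The second factor obtained this way grows without bound as the first approaches 2.

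We compute $(2,3.524)$-schedules, $(2.842,2.842)$-schedules and $(3,2.719)$-schedules, with release dates and delays allowed. In the first, the makespan factor is the best possible under the assumption above. The other two also improve on the published ratios for average completion time alone.

The main idea is to avoid appending one schedule to another. We overlay two schedules as though machines were unlimited, and then restore the machine limit by list scheduling *backward in time*. This makes a bound of Graham's type hold for every job, and not only for the last one.

Such bounds are familiar for preemptive schedules [7]. Without preemption, the obstacle has been that a long, unimportant job may occupy a machine just before an urgent job needs it. Reversing time turns deadlines into release dates, a standard symmetry, and list scheduling copes well with release dates.

The remaining ingredients are borrowed. We round a time-indexed linear program at a common random quantile, as Li [8] does for unit jobs, following the $\alpha$-point methods of [9, 4]. As in [1] and [4], the random choice has an exponential form.

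We turn to the details. A *plan* is a vector $S$ of start times such that $S_j\ge r_j$, and $S_j\ge S_i+p_i+\ell_{ij}$ whenever $i\prec j$. It is a schedule that ignores the number of machines. The work it performs by time $t$, divided by $m$, is

$$V_S(t)=\frac1m\sum_j\min\{p_j,(t-S_j)^+\}.$$

Increasing start times can only decrease $V_S$. We use two further facts.

**(A)** The coordinatewise minimum $S$ of plans $S^1,\dots,S^k$ is a plan, and $V_S\le V_{S^1}+\dots+V_{S^k}$. Indeed, each job's term in $V_S$ equals its term in one of the $V_{S^i}$.

**(B)** If a preemptive schedule has completion times $C_j$, then $S_j=C_j-p_j$ is a plan, and $V_S(t)\le t$ for all $t\ge0$. Indeed, $S_j$ is no earlier than the actual start of $j$, and by time $t$ the schedule has performed at least $\min\{p_j,(t-S_j)^+\}$ units of $j$.

**Lemma 1.** *Given a plan $S$, let $\Phi(t)=t+V_S(t)$. In polynomial time we can find a nonpreemptive schedule with $C_j\le\Phi(S_j+p_j)$ for every job $j$.*

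*Proof.* Represent each positive delay $\ell_{ij}$ by a *wait* of that length, which follows $i$, precedes $j$ and needs no machine. Represent each positive release date $r_j$ by a wait of that length preceding $j$.

Call jobs and waits *items*, and give each item $a$ a planned interval $[s_a,c_a]$. For job $j$ this is $[S_j,S_j+p_j]$. For a wait preceding $j$, it is the interval of the right length that ends at $S_j$. Then every $s_a$ is nonnegative, and $s_b\ge c_a$ whenever $a$ precedes $b$.

Sweep a time $x$ downward from $\Phi(\max_ac_a)$. An item *enters* at $x$ when we assign it the interval of its length that ends at $x$. The *unplaced part* of an item is all of it if it has not entered, and otherwise the part lying before $x$. An item is *open* if its unplaced part has positive length.

An item that has not entered is *ready* if $x\le\Phi(c_a)$ and none of its successors is open. A ready wait enters at once. Whenever a job is ready and some machine has no open job, some ready job enters on that machine.

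The sweep has polynomially many events. It respects the machines, the precedence constraints and the deadlines $\Phi(c_a)$. It remains to show that no item is open when $x$ reaches 0, which also enforces the release dates.

The *position* of an open item $a$ is $s_a$ plus the length of its unplaced part. Let $h$ be the largest position, and let $R$ be the total unplaced length of the jobs, divided by $m$. The unplaced part of each job corresponds to a part of its planned interval that lies in $[0,h]$. Hence

$$R\le V_S(h).$$

Neither $h$ nor $R$ ever increases. We claim that, as long as some item is open,

$$x\ge h+R. \tag{1}$$

This holds with equality at the start. For the analysis, choose $\Delta>0$ such that all the numbers $s_a$, $c_a$ and $\Phi(c_a)$ are multiples of $\Delta$. Consider the step from $x$ to $x-\Delta$. There are three cases.

1. Some item $a$ at position $h$ has $x>\Phi(c_a)$. It has not entered, so $h=c_a$. Therefore $x-\Delta\ge\Phi(h)\ge h+R$.

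2. All $m$ machines are busy during the step. Then $R$ falls by $\Delta$.

3. Neither of these holds. An item $a$ at position $h$ has no open successor $b$, because $b$ would have position greater than $s_b\ge c_a\ge h$. We also have $x\le\Phi(c_a)$, and a machine is idle. So every item at position $h$ is running during the step, and $h$ falls by at least $\Delta$.

In each case (1) is preserved. An open item has positive position, so (1) shows that no item is open at $x=0$. ∎

The lemma immediately gives an existence theorem that does not depend on the criteria.

**Theorem 1.** *Given $k$ schedules, possibly preemptive, with completion times $C^1_j,\dots,C^k_j$, there is a nonpreemptive schedule with*

$$C_j\le(k+1)\min_iC^i_j\quad\text{for every } j,\qquad\text{and}\qquad C_{\max}\le2\min_iC^i_{\max}.$$

*Proof.* Apply Lemma 1 to the plan $S_j=\min_iC_j^i-p_j$. By (A) and (B), $V_S(t)\le kt$. Also $V_S(t)\le\sum_jp_j/m\le\min_iC^i_{\max}$. ∎

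For $k=1$, this says that preemption can be removed while at most doubling each completion time. The conversion of Phillips, Stein and Wein [9] for parallel machines loses a factor $3-1/m$. The factor 2 is tight as $m$ grows, as $m+1$ independent unit jobs show.

To obtain an algorithm we need a computable plan for each criterion. For makespan we start every job as late as possible. Define

$$q_j=p_j+\max_{k:\,j\prec k}(\ell_{jk}+q_k),\qquad G(y)=\frac1m\sum_j\min\{p_j,(q_j-y)^+\},$$

where an empty maximum is 0. Set

$$L=\max\Big\{\max_j(r_j+q_j),\ \max_{0\le y\le\max_jq_j}\big(y+G(y)\big)\Big\},\qquad A_j=L-q_j.$$

Since $G$ is piecewise linear, $L$ is computable in polynomial time. The vector $A$ is a plan. Moreover $V_A(t)=G(L-t)$, and $G(y)=\sum_jp_j/m$ for $y\le0$. The definition of $L$ therefore gives

$$A_j+p_j\le L,\qquad V_A(t)\le t\quad(t\ge0),\qquad \frac1m\sum_jp_j\le L. \tag{2}$$

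We also have $L\le C^*_{\max}$. To see this, take any preemptive schedule, of makespan $T$, and let $S$ be its plan from (B). Induction along the precedence constraints gives $r_j\le S_j\le T-q_j$. Hence $r_j+q_j\le T$, and $G(y)\le V_S(T-y)\le T-y$ for $0\le y\le T$.

For average completion time we use a linear program. Fix a rational $\epsilon\in(0,1]$, and let

$$\delta=\frac{\epsilon}{2n},\qquad H=\max_jr_j+\sum_jp_j+\sum_{i\prec j}\ell_{ij}.$$

The allowed start times form the polynomial-size set

$$\Gamma=\{(1+\delta)^k-1:\ k=0,1,2,\dots,\ \ (1+\delta)^k\le(1+\epsilon)H\}.$$

A variable $x_{jg}\ge0$ gives the fraction of job $j$ that starts at $g\in\Gamma$, and it is fixed to 0 if $g<r_j$. We minimize $\sum_{j,g}w_j(g+p_j)x_{jg}$ subject to

$$\sum_gx_{jg}=1\qquad\text{for all } j,$$

$$\sum_{g'\le g}x_{jg'}\le\sum_{g'\le g-p_i-\ell_{ij}}x_{ig'}\qquad\text{for all } i\prec j \text{ and } g\in\Gamma, \tag{3}$$

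$$\sum_{j,g}x_{jg}\min\{p_j,(t-g)^+\}\le mt\qquad\text{for all } t\ge0. \tag{4}$$

It suffices to impose (4) at the breakpoints $t=g$ and $t=g+p_j$, so the program has polynomial size.

**Lemma 2.** *For every preemptive schedule, with completion times $C_j$, the program has an integral solution that starts each job $j$ at a time $g_j$ with $g_j+p_j\le(1+\epsilon)C_j$. In particular, its optimal value is at most $(1+\epsilon)Z^*$.*

*Proof.* Cut out all time after $\max_jr_j$ during which no job is running and which lies in no interval $[C_i,C_i+\ell_{ij}]$. This preserves feasibility and increases no completion time. So we may assume that all $C_j\le H$.

Let $S$ be the plan from (B), and number the jobs so that $i\prec j$ implies $i<j$. Let $g_j+1$ be the least power of $1+\delta$ that is at least $(1+\delta)^{j-1}(S_j+1)$. Then

$$S_j+1\le g_j+1\le(1+\delta)^j(S_j+1).$$

Since $p_j\ge1$ and $(1+\delta)^n\le1+\epsilon$, we get $g_j+p_j\le(1+\epsilon)C_j$ and $g_j\in\Gamma$. If $i\prec j$, then

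$$g_j+1\ge(1+\delta)^i(S_i+1+p_i+\ell_{ij})\ge g_i+1+p_i+\ell_{ij},$$

so (3) holds. Finally, $g_j\ge S_j$, so the release dates and (4) hold by (B). ∎

Take an optimal solution of the program. For $\theta\in(0,1]$, let $S^\theta_j$ be the least $g\in\Gamma$ with $\sum_{g'\le g}x_{jg'}\ge\theta$. By (3), $S^\theta$ is a plan, and there are at most $n|\Gamma|$ different such plans. Write $V_\theta$ for $V_{S^\theta}$, and let $c_j(\theta)=S^\theta_j+p_j$, which is nondecreasing in $\theta$.

If $\theta$ is uniform, then $S_j^\theta=g$ with probability $x_{jg}$. So (4) and Lemma 2 give

$$\int_0^1V_\theta(t)\,d\theta\le t,\qquad\sum_jw_j\int_0^1c_j(\theta)\,d\theta\le(1+\epsilon)Z^*. \tag{5}$$

The algorithm has a rational parameter $\rho\in[0,1]$. For each of the plans $S^\theta$, it applies Lemma 1 to the overlaid plan

$$\tilde S_j=\min\{S^\theta_j,\ A_j+\rho L\}.$$

It returns the resulting schedule of least $\sum_jw_jC_j$.

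**Theorem 2.** *Let $\rho\in[0,1]$, $\lambda=2-\rho$ and*

$$\gamma=\frac{\lambda^2}{\lambda-1+e^{-\lambda}}.$$

*In time polynomial in the input size and $1/\epsilon$, the algorithm finds a $(2+\rho,\ (1+\epsilon)\gamma)$-schedule.*

*Proof.* By (2), $\tilde S_j+p_j\le(1+\rho)L$, and $V_{\tilde S}\le L$ everywhere. So every schedule the algorithm considers has makespan at most $(2+\rho)L\le(2+\rho)C^*_{\max}$.

Now fix a job $j$. Write $c(\theta)=c_j(\theta)$, and let $C_j(\theta)$ be its completion time in the schedule built from $\theta$. Lemma 1 gives

$$C_j(\theta)\le c(\theta)+V_{\tilde S}(c(\theta)).$$

By (A) and (2), $V_{\tilde S}(t)\le V_\theta(t)+(t-\rho L)^+$. For $t\le L$, the last term is at most $(1-\rho)t$. For $t>L$ we use $V_{\tilde S}(t)\le L$ instead. Thus

$$C_j(\theta)\le\lambda c(\theta)+N(\theta),\qquad\text{where}\quad N(\theta)=\begin{cases}V_\theta(c(\theta))&\text{if } c(\theta)\le L,\\ L&\text{otherwise.}\end{cases} \tag{6}$$

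We claim that, for every $y\in(0,1]$,

$$\int_0^yN(\theta)\,d\theta\le c(y). \tag{7}$$

If $c(y)>L$, this holds because $N\le L$ everywhere. If $c(y)\le L$, then $N(\theta)=V_\theta(c(\theta))\le V_\theta(c(y))$ for all $\theta\le y$, and (7) follows from (5).

Choose $\theta$ at random with density

$$f(\theta)=\frac\gamma\lambda\Big(1-e^{-\lambda(1-\theta)}\Big).$$

The value of $\gamma$ makes $f$ integrate to 1. The function $f$ is decreasing, $f(1)=0$, and $\lambda f-f'=\gamma$. Writing $f(\theta)=\int_\theta^1(-f'(y))\,dy$ and using (7), we obtain

$$\int_0^1f(\theta)N(\theta)\,d\theta=\int_0^1(-f'(y))\int_0^yN(\theta)\,d\theta\,dy\le\int_0^1(-f'(y))\,c(y)\,dy.$$

Together with (6), this gives

$$\mathbb E[C_j(\theta)]\le\int_0^1\big(\lambda f(\theta)-f'(\theta)\big)c(\theta)\,d\theta=\gamma\int_0^1c(\theta)\,d\theta.$$

Multiply by $w_j$, sum over $j$ and apply (5). The expected value of $\sum_jw_jC_j(\theta)$ is at most $(1+\epsilon)\gamma Z^*$, so the best $\theta$ does at least as well. ∎

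Taking $\rho=0$, $0.842$ and $1$, with $\epsilon$ small, gives the bounds announced above.

**Corollary 1.** *For identical machines with release dates, precedence constraints and delays, we can find a $(2,3.524)$-schedule, a $(2.842,2.842)$-schedule and a $(3,2.719)$-schedule in polynomial time.*

If the two targets are attained by a single schedule, both of our best factors can be had together. Suppose we are given $T$, and some schedule has makespan at most $T$ and $\sum_j w_jC_j\le Z$. Fix $x_{jg}=0$ whenever $g+p_j>(1+\epsilon)T$. By Lemma 2, the program still has value at most $(1+\epsilon)Z$.

Apply Lemma 1 directly to the plans $S^\theta$. Each resulting makespan is at most $(1+\epsilon)T+L\le(2+\epsilon)T$. Inequalities (6) and (7) now hold with $\lambda=1$ and $N(\theta)=V_\theta(c(\theta))$. So the best of these schedules has $\sum_j w_jC_j\le(1+\epsilon)eZ$.

The backward sweep is also useful in the nonpreemptive *open shop*. Here job $j$ has an operation of integer length $p_{ij}\ge0$ on each machine $i$. Its operations may run in any order, but no two at the same time. Let $P_j=\sum_ip_{ij}\ge1$. The best ratio we know of for average completion time is $4.96$, due to Gandhi, Halldórsson, Kortsarz and Shachnai [5].

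**Theorem 3.** *For every $\epsilon>0$, minimizing $\sum_jw_jC_j$ in a nonpreemptive open shop has a polynomial-time $(14/3+\epsilon)$-approximation algorithm.*

*Proof.* Suppose we have numbers $b_j\ge P_j$ with the following property. For every $t\ge0$ and every machine, the jobs with $b_j-P_j\le t$ have total length at most $4t/3$ on that machine. We first show how to achieve $C_j\le\frac73b_j$ for all $j$.

Sweep $x$ downward from $\frac73\max_jb_j$. Let an operation of job $j$ enter whenever $x\le\frac73b_j$ and both the job and the machine are idle. The position of $j$ is $b_j$ minus the length of $j$ already placed.

Fix a machine $i$. Let $R$ be the unplaced length on $i$, and let $h$ be the largest position of a job with unplaced work on $i$. Every such job has $b_j-P_j\le h$, so $R\le4h/3$. In particular, $x\ge h+R$ at the start. As in Lemma 1, this inequality survives each sufficiently fine step $\Delta$:

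1. If one of these jobs at position $h$ has $x>\frac73b_j$, then $h=b_j$ and $x-\Delta\ge\frac73h\ge h+R$.
2. If machine $i$ is busy, then $R$ falls by $\Delta$.
3. Otherwise, all of these jobs at position $h$ are running on other machines, and $h$ falls by $\Delta$.

Thus no work remains on machine $i$ at $x=0$.

To choose the $b_j$, use a linear program over completion times $g$ that are powers of $1+\epsilon$, from 1 to $(1+\epsilon)\sum_jP_j$. Minimize $\sum_{j,g}w_jg\,x_{jg}$ subject to $x\ge0$, $\sum_gx_{jg}=1$, $x_{jg}=0$ for $g<P_j$, and

$$\sum_jp_{ij}\sum_{g'\le g}x_{jg'}\le g\qquad\text{for all } i \text{ and } g.$$

Rounding up the completion times of an optimal schedule shows that the value is at most $1+\epsilon$ times the optimum.

Let $c_j(\theta)$ be the least $g$ with $\sum_{g'\le g}x_{jg'}\ge\theta$. On each machine, the jobs with $c_j(\theta)\le t$ have total length at most $t/\theta$. Therefore

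$$b_j=P_j+\frac{3c_j(\theta)}{4\theta}$$

has the required property. Choose $\theta$ with density $8\theta/3$ on $[\frac12,1]$. Since $c_j(\theta)\ge P_j$,

$$\mathbb E[b_j]=P_j+2\int_{1/2}^1c_j(\theta)\,d\theta\le2\int_0^1c_j(\theta)\,d\theta.$$

Hence $\frac73\sum_jw_j\,\mathbb E[b_j]$ is at most $14/3$ times the value of the program. On an interval where all the $c_j(\theta)$ are constant, each $b_j$ decreases with $\theta$. So it suffices to try the polynomially many right endpoints of these intervals. Rescaling $\epsilon$ completes the proof. ∎

Returning to identical machines, our bounds hold job by job, so they extend to criteria such as $\sum_jw_jC_j^2$. For a fixed integer $q\ge1$, replace $g+p_j$ by $(g+p_j)^q$ in the objective of the linear program. Let $\bar S=\int_0^1S^\theta\,d\theta$, which is a plan.

Consider the work that $\bar S$ performs by time $t$, of amount $U=V_{\bar S}(t)$. Its average time in the fractional solution is the same as in $\bar S$, and so is at most $t$. By (4), that average is at least $U/2$. Hence $V_{\bar S}(t)\le2t$.

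Applied to $\min\{\bar S,A\}$, Lemma 1 then gives $C_j\le4(\bar S_j+p_j)$ and $C_{\max}\le2L$. By Jensen's inequality and Lemma 2, this one schedule is a 2-approximation for makespan and a $4(1+\epsilon)$-approximation for $(\sum_jw_jC_j^q)^{1/q}$.

We have not determined the best possible second factor in Theorem 2. The lower bound available in the literature is 2, under the assumption of [2], and closing that gap remains open.
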